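\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\d{\delta}
\def\s{\sigma}
\def\ad{{\rm ad}\,}
\def\id{{\rm id}}
\def\ord{{\rm ord}}
\def\Ns{\mathbb{N}^s}
\def\CF{{\cal F}}
\def\CR{{\cal R}}
\def\zdai{z_{d,\alpha ,i}}
\def\xdj{x_{d',j}}

\begin{document}

\title{Generators and relations for invariants of commuting locally
nilpotent derivations: a short proof by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\d_1,\ldots ,\d_s$ be commuting locally nilpotent derivations of
an associative algebra $A$ in characteristic zero, admitting elements
$x_1,\ldots ,x_s$ with $\d_i(x_j)=\d_{ij}$. A theorem of Bavula gives
generators and defining relations for their algebra of invariants
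$A^\d$. We obtain both from a single decomposition of $A$, found by
removing $x_1,\ldots ,x_s$ one at a time from a generating set. The
proof needs no Ore extensions, no normal form and no Taylor formula.
The relations as originally printed are valid exactly when the $x_j$
commute. We prove them in that case, and prove a corrected form in
all cases. The version for commuting automorphisms follows.

{\em Mathematics subject classification 2020: 16W25, 16W22, 16S15,
13N15.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Generators and relations for the invariants of derivations.
\item Generators and relations for the invariants of automorphisms.
\end{enumerate}
\end{abstract}


\section{Introduction}

We begin by {\bf fixing} notation. The field $K$ has characteristic
zero, $A$ is an associative $K$-algebra with $1$, and subalgebras
contain $1$. The $K$-derivations $\d_1,\ldots ,\d_s$ of $A$ {\em
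commute} and are {\em locally nilpotent}, and $x_1,\ldots ,x_s\in A$
satisfy $\d_i(x_j)=\d_{ij}$ (the Kronecker delta). We write
$A^\d :=\bigcap_{j=1}^s\ker (\d_j)$ and $(\ad x)(a):=[x,a]=xa-ax$. No
finiteness condition is imposed on $A$, and the $x_j$ need not
commute.

Theorem \ref{main} is Bavula's theorem \cite[Theorem 2.9]{Bav} on
generators and defining relations for $A^\d$, with the correction
explained in the Remark below. For commutative $A$ it is a form of
the classical slice theorem \cite[Section 1.3]{Ess}. For the partial
derivatives of a free algebra, the generators were found by Falk
\cite{Falk}.

The only earlier proof of the general case known to us is the one in
\cite{Bav}, which determines the structure of $A$ first. It starts
from a lemma of \cite{BavInv} on one derivation, proved there by a
minimal relation argument and an induction using integration. This
lemma is iterated to present $A$ as an iterated Ore extension of
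$A^\d$, free on the ordered monomials in the $x_j$
\cite[Theorem 2.3]{Bav}. A Taylor formula then expresses the
coefficients through a projection $\phi :A\to A^\d$
\cite[Theorems 2.2 and 2.8]{Bav}. Finally, arbitrary products of
generators are rewritten in this normal form.

We keep the map $\phi$ and dispense with these four stages. Let $C$
be the subalgebra generated by the proposed generators, and put
\begin{equation}\label{V}
B_j:=\bigcap_{k\leq j}\ker (\d_k)\quad (B_0=A,\; B_s=A^\d ),\qquad
V:=\sum_{j=1}^s x_jB_{j-1}.
\end{equation}
The identity $cx_j=-[x_j,c]+x_jc$, used for $j=1,\ldots ,s$ in turn,
gives $A=C+V$. The map $\phi$ fixes $C$ and kills $V$. Hence
$A^\d =C$ and $A^\d \cap V=0$, which are the two halves of the
theorem. The saving is that a term is discarded as soon as it falls
into $V$, so monomials never have to be ordered or proved
independent. The Ore structure and the Taylor formula become
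consequences (Corollary \ref{ore}). Theorem \ref{aut} treats
automorphisms.

{\it Remark}. In \cite[Theorem 2.9]{Bav} the relations are written
with $\sum_jx_jA$ in place of $V$, because the last step of the proof
treats this sum as $\ker (\phi )$. In fact $\ker (\phi )=V$. The two
spaces agree if the $x_j$ commute. Otherwise the printed set contains
elements that are not relations, and for the Weyl algebra it contains
$1$. So we prove the statement on generators unchanged, the printed
statement on relations whenever it is true, and the statement with
$\ker (\phi )$ always.

The ingredients have earlier sources. The factors of $\phi$ are the
well-known Dixmier maps (see \cite{Fre}), composed as in
\cite{Bav,BavInv}. The subalgebra $C$ and the final application of
$\phi$ come from \cite{Bav}. The induction in Step 1 below is of the
kind used by Drensky and Holtkamp \cite[Proposition 2.1]{DH}. Trading
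a generator $x$ for stability under $\ad x$ is the idea of Lazard's
elimination for free Lie algebras \cite[Chapter II, \S 2]{Bou}.
Similar steps for the free associative algebra of rank two occur in
\cite[Section 4]{DML}. No result of these works is assumed.


\section{Generators and relations for the invariants of derivations}

Following \cite{Bav}, define linear maps $A\to A$ by
$$\phi_j(a):=\sum_{k\geq 0}\frac{(-x_j)^k}{k!}\,\d_j^k(a),\qquad
\phi :=\phi_s\cdots \phi_1.$$
The sums are finite by local nilpotence. Note that the subalgebra
$B_{j-1}$ from (\ref{V}) contains $x_j$. It is stable under $\d_j$,
since the derivations commute, and hence under $\phi_j$.

\begin{lemma}\label{proj}
The map $\phi$ is a projection of $A$ onto $A^\d$, and $\phi (V)=0$.
\end{lemma}

{\it Proof}. Fix $j$ and put $e_k:=(-x_j)^k/k!$, so that
$\d_j(e_{k+1})=-e_k$ and $(k+1)e_{k+1}=-e_kx_j$. For $a\in A$, the
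Leibniz rule gives
\begin{align}
\d_j\phi_j(a)&=\sum_{k\geq 0}\bigl(e_k+\d_j(e_{k+1})\bigr)
\d_j^{k+1}(a)=0,\label{one}\\
\phi_j(x_ja)&=\sum_{k\geq 0}\bigl(e_kx_j+(k+1)e_{k+1}\bigr)
\d_j^k(a)=0.\label{two}
\end{align}
By (\ref{one}), $\phi_j(B_{j-1})\subseteq B_j$, so
$\phi (A)\subseteq A^\d$. Each $\phi_j$ is the identity on
$\ker (\d_j)$, so $\phi$ is the identity on $A^\d$. An element of
$x_jB_{j-1}\subseteq B_{j-1}$ is fixed by $\phi_1,\ldots ,\phi_{j-1}$
and, by (\ref{two}), killed by $\phi_j$. $\Box$

\medskip

We recall the generators from \cite{Bav}. For $\alpha \in \Ns$ put
$\d^\alpha :=\d_1^{\alpha_1}\cdots \d_s^{\alpha_s}$,
$\alpha !:=\alpha_1!\cdots \alpha_s!$ and
$|\alpha |:=\alpha_1+\cdots +\alpha_s$. Let $\ord (a)$ be the least
$n\geq 0$ such that $\d^\alpha (a)=0$ whenever $|\alpha |>n$. It
exists because the $\d_j$ commute and are locally nilpotent. Let $D$
be the monoid of words in the symbols $\ad x_1,\ldots ,\ad x_s$,
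acting on $A$ by composition, and let $D^*:=D\setminus \{ 1\}$. Given
algebra generators $\{ y_i\}_{i\in I}$ of $A$, put
$$\zdai :=d\phi \Bigl(\frac{\d^\alpha}{\alpha !}y_i\Bigr),\qquad
\xdj :=d'(x_j),$$
where $d\in D$, $d'\in D^*$, $i\in I$, $1\leq j\leq s$ and
$\alpha_1,\ldots ,\alpha_s\leq \ord (y_i)$. For all other $\alpha$
the first formula gives $0$. Let $\CF$ be the free $K$-algebra on
variables $t_{d,\alpha ,i}$, $X_{d',j}$ with the same indices. For
$f\in \CF$, let $f(z,x)\in A$ be its value at
$t_{d,\alpha ,i}=\zdai$, $X_{d',j}=\xdj$.

The right-handed counterparts of $\phi$, $\zdai$ and $V$ are
$$\psi :=\psi_1\cdots \psi_s,\quad \mbox{where}\quad
\psi_j(a):=\sum_{k\geq 0}\d_j^k(a)\frac{(-x_j)^k}{k!},$$
$$\zdai' :=d\psi \Bigl(\frac{\d^\alpha}{\alpha !}y_i\Bigr),\qquad
V':=\sum_{j=1}^s\Bigl(\,\bigcap_{k>j}\ker (\d_k)\Bigr)x_j,$$
an empty intersection being $A$.

\begin{theorem}\label{main}
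The following statements hold.
\begin{enumerate}
\item The elements $\zdai$, $\xdj$ generate the algebra $A^\d$.
\item $\ker (\phi )=V$, and the ideal of all relations among these
generators is
$$\CR =\{ f\in \CF \mid f(z,x)\in V\} .$$
Thus $A^\d \simeq \CF /\CR$.
\item The equality
$\CR =\{ f\in \CF \mid f(z,x)\in \sum_{j=1}^sx_jA\}$ holds if and
only if $x_1,\ldots ,x_s$ commute.
\item Statements 1--3 remain true with $\psi$, $\zdai'$, $V'$,
$\sum_jAx_j$ in place of $\phi$, $\zdai$, $V$, $\sum_jx_jA$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1 and 2. Let $C$ be the subalgebra generated by all the
$\zdai$ and $\xdj$. Since $\d_k(x_j)$ is a scalar,
$\d_k([x_j,a])=[x_j,\d_k(a)]$. So $\ad x_j$ maps both $A^\d$ and
$\{ x_1,\ldots ,x_s\}$ into $A^\d$, and Lemma \ref{proj} gives
$C\subseteq A^\d$. For $0\leq j\leq s$, let $C_j$ be the subalgebra
generated by $C$ and $x_{j+1},\ldots ,x_s$. Then $C_j\subseteq B_j$
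and $C_s=C$.

{\it Step 1: $C_0=A$.} As $\d_k(x_j)=0$ for $k\neq j$, the definition
of $\phi$ expands to
$$a=\phi (a)-\sum_{0\neq \beta \in \Ns}
\frac{(-1)^{|\beta |}}{\beta !}\,
x_s^{\beta_s}\cdots x_1^{\beta_1}\,\d^\beta (a).$$
Take $a=\d^\alpha (y_i)$. Then $\phi (a)\in C$, so $a\in C_0$ provided
that $\d^{\alpha +\beta}(y_i)\in C_0$ for all $\beta \neq 0$. Since
$\d^\alpha (y_i)=0$ for $|\alpha |>\ord (y_i)$, descending induction
on $|\alpha |$ gives $y_i\in C_0$.

{\it Step 2: $C_{j-1}\subseteq C_j+x_jB_{j-1}$ for $1\leq j\leq s$.}
The derivation $\ad x_j$ sends each generator of $C_j$ to a generator
of $C$, so $[x_j,C_j]\subseteq C_j$. Both $C_j$ and $x_j$ lie in the
algebra $B_{j-1}$, and
\begin{equation}\label{swap}
cx_j=-[x_j,c]+x_jc\in C_j+x_jC_j\qquad (c\in C_j).
\end{equation}
Hence the space $C_j+x_jB_{j-1}$ is stable under right multiplication
by $C_j$ and by $x_j$. It contains $1$, so it contains the algebra
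that they generate, which is $C_{j-1}$.

The two steps give $A=C+V$. By Lemma \ref{proj}, $\phi (c+v)=c$ for
$c\in C$ and $v\in V$. Therefore $A^\d =\phi (A)=C$ and
$\ker (\phi )=V$. Every value $f(z,x)$ lies in $A^\d$ and so is fixed
by $\phi$. Thus it is zero if and only if it lies in $V$.

3. If the $x_j$ commute, then $\phi_k(x_ja)=x_j\phi_k(a)$ for
$k\neq j$, so $\phi (x_jA)=0$ by (\ref{two}). Hence $\sum_jx_jA=V$.
If $[x_j,x_k]\neq 0$, then the variable $X_{\ad x_j,\,k}$ is not a
relation, although its value $[x_j,x_k]$ lies in $x_jA+x_kA$.

4. Apply statements 1--3 to the opposite algebra of $A$, numbering
the pairs $(\d_j,x_j)$ in reverse. This turns $\phi$, $V$,
$\sum_jx_jA$ into $\psi$, $V'$, $\sum_jAx_j$, and $\ad x_j$ into
$-\ad x_j$. The generators obtained are the $\zdai'$ and $\xdj$ up to
sign, and the signs are absorbed into the variables of $\CF$. $\Box$

\medskip

{\it Example}. Let $A$ be the first Weyl algebra, with generators
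$x_1,x_2$ and relation $[x_2,x_1]=1$. Take $\d_1=\ad x_2$,
$\d_2=-\ad x_1$ and $y_i=x_i$. All the $\zdai$ and $\xdj$ are scalars,
so $A^\d =K$. However, $1=x_2x_1-x_1x_2\in x_1A+x_2A$, so relations
written with $x_1A+x_2A$ would define the zero ring. The correct
space is $V=x_1A+x_2K[x_2]$.

\medskip

The description of $A$ on which the proof in \cite{Bav} rests can now
be read off. Put $x^\alpha :=x_1^{\alpha_1}\cdots x_s^{\alpha_s}$.

\begin{corollary}\label{ore}
{\rm (cf. \cite[Theorems 2.3 and 2.8]{Bav})} We have
$A=\bigoplus_{\alpha \in \Ns}x^\alpha A^\d
=\bigoplus_{\alpha \in \Ns}A^\d x^\alpha$, and each $a\in A$ has the
expansions
$$a=\sum_{\alpha \in \Ns}x^\alpha
\phi \Bigl(\frac{\d^\alpha}{\alpha !}a\Bigr)
=\sum_{\alpha \in \Ns}
\psi \Bigl(\frac{\d^\alpha}{\alpha !}a\Bigr)x^\alpha .$$
Moreover, $A$ is the iterated Ore extension
$A^\d [x_1;\ad x_1]\cdots [x_s;\ad x_s]$.
\end{corollary}

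{\it Proof}. By (\ref{swap}), the argument of Step 2 also gives
$C_{j-1}=\sum_{k\geq 0}x_j^kC_j$. So each $a\in A$ is a finite sum
$\sum x^\alpha c_\alpha$ with $c_\alpha \in A^\d$. If $\gamma \neq 0$
and $j$ is the first index with $\gamma_j\neq 0$, then
$x^\gamma A^\d \subseteq x_jB_{j-1}$. Hence
$\d^\alpha (a)/\alpha !\in c_\alpha +V$, and so
$c_\alpha =\phi (\d^\alpha (a)/\alpha !)$. In particular the
coefficients are unique, and
$C_{j-1}=\bigoplus_kx_j^kC_j=C_j[x_j;\ad x_j]$. This adjoins the
variables to $A^\d$ in the order $x_s,\ldots ,x_1$, and renumbering
gives the stated order. The right-handed assertions follow as in
Theorem \ref{main}(4). $\Box$


\section{Generators and relations for the invariants of automorphisms}

Here we start from commuting $K$-automorphisms $\s_1,\ldots ,\s_s$ of
$A$ and elements $x_1,\ldots ,x_s\in A$. We assume that each
$\nu_j:=\s_j-\id_A$ is locally nilpotent and that
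$\s_i(x_j)=x_j+\d_{ij}$. Let $A^\s :=\bigcap_j\ker (\nu_j)$. As in
\cite[Theorem 3.2]{Bav}, one passes to logarithms. The standard
argument is included for completeness.

\begin{theorem}\label{aut}
The maps $\d_j:=\sum_{k\geq 1}(-1)^{k+1}\nu_j^k/k$ are commuting
locally nilpotent derivations with $\d_i(x_j)=\d_{ij}$ and
$A^\d =A^\s$. Hence Theorem \ref{main} gives generators and defining
relations for $A^\s$.
\end{theorem}

{\it Proof}. Fix $j$ and a central variable $t$. For $a\in A$ put
$$p_a(t):=\sum_{k\geq 0}\binom{t}{k}\nu_j^k(a)
=a+\d_j(a)\,t+\cdots \in A[t].$$
Then $p_a(n)=\s_j^n(a)$ for every $n\in \mathbb{N}$. So the polynomial
$p_{ab}-p_ap_b$ vanishes on $\mathbb{N}$ and is zero. Its coefficient
of $t$ shows that $\d_j$ is a derivation.

Next, $\d_j=u_j\nu_j$, where $u_j=\id_A-\nu_j/2+\cdots$ is a power
series in $\nu_j$ with constant term $1$, and hence an invertible
map. So the $\d_j$ commute, are locally nilpotent, and satisfy
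$\ker (\d_j)=\ker (\nu_j)$. Finally, $\nu_i(x_j)=\d_{ij}$ and
$\nu_i^2(x_j)=0$ give $\d_i(x_j)=\d_{ij}$. $\Box$


\end{document}
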